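\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Failure of the MMP for lc foliations]{Failure of the minimal model program for log canonical algebraically integrable foliations}
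\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the contraction theorem, the base-point-freeness theorem, and the existence of flips are all false for lc algebraically integrable foliations on normal projective varieties. They remain false for canonical foliations without boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

All varieties in this paper are defined over $\Cc$.

Every step of the minimal model program (MMP) can be carried out for an arbitrary projective log canonical pair. The cone, contraction, and base-point-freeness theorems in this generality are due to Ambro and Fujino \cite{Amb03,Fuj11}, and the existence of flips is due to Birkar and Hacon--Xu \cite{Bir12,HX13}. Nothing is required of the ambient variety apart from normality.

Much of this theory has been extended to foliations; see \cite{McQ08,CS21,CM24} for surfaces and threefolds. For algebraically integrable foliations, the cone theorem holds in the lc category in every dimension \cite{ACSS21}. Contractions and flips were constructed in \cite{CS23} under a termination hypothesis, and in \cite{CHLX23} for $\Qq$-factorial F-dlt foliations. Liu, Meng, and Xie \cite{LMX25} then proved the contraction theorem, the base-point-freeness theorem, and the existence of flips for all lc algebraically integrable foliations on klt varieties. Most recently, according to \cite{Tra26}, Liu \cite{Liu26} has constructed minimal models of pseudo-effective lc foliated triples of any rank on potentially klt projective varieties.

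These results on contractions and flips concern ambient varieties with klt type singularities. Such a restriction does not follow from the log canonicity of the foliation, which says little about the directions transverse to the leaves. This leaves open whether the exact analogues of the theorems of Ambro--Fujino and Birkar--Hacon--Xu hold for lc algebraically integrable foliations; cf.\ the closing discussion of \cite{LMX25}. We answer this question negatively.

\begin{thm}[Failure of contraction and base-point-freeness]\label{thm: contraction}
For all integers $2\leq r<n$, there is a projective lc foliated triple $(X,\Ff,B)$ of dimension $n$, with $\Ff$ algebraically integrable of rank $r$, $B$ reduced, and $K_{\Ff}+B$ Cartier, which has the following properties.
\begin{enumerate}
\item Some $(K_{\Ff}+B)$-negative extremal ray of $\NE(X)$ has no contraction to a projective variety.
\item For some ample Cartier divisor $A$, the divisor $K_{\Ff}+B+A$ is nef and big but not semi-ample. Its section ring is not finitely generated.
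\end{enumerate}
\end{thm}

For $n=3$, our variety $X$ has a single singular point. The bound $r<n$ is necessary by \cite{Amb03,Fuj11}. It was known from examples of Keel \cite{Kee99} and McQuillan \cite{McQ08} that a nef and big divisor $K_{\Ff}+B$ need not be semi-ample. In those examples the obstruction lies on $(K_{\Ff}+B)$-trivial curves, so they do not obstruct any step of the MMP.

Even when a flipping contraction exists, its flip may not.

\begin{thm}[Failure of the existence of flips]\label{thm: flip}
For all integers $n\geq 4$ and $2\leq r<n$, there are a projective lc foliated triple $(X,\Ff,B)$ of dimension $n$, with $\Ff$ algebraically integrable of rank $r$ and $K_{\Ff}+B$ Cartier, and a small contraction $X\to X'$ of a $(K_{\Ff}+B)$-negative extremal ray to a projective variety, whose $(K_{\Ff}+B)$-flip does not exist.
\end{thm}

Enlarging the category does not restore the contraction theorem either.

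\begin{thm}[Failure of analytic contraction]\label{thm: analytic}
For all integers $3\leq r<n$, there are a projective lc foliated triple $(X,\Ff,B)$ of dimension $n$, with $\Ff$ algebraically integrable of rank $r$ and $K_{\Ff}+B$ Cartier, and a $(K_{\Ff}+B)$-negative extremal ray $R$, such that no holomorphic map from $X$ to a complex space contracts exactly the curves with class in $R$. In particular, $R$ has no contraction to a proper algebraic space.
\end{thm}

Neither the boundary nor strictly lc singularities are needed for these failures. Both can be removed at the cost of raising the dimension.

\begin{thm}[Canonical foliations]\label{thm: canonical}
One can take $B=0$ and $\Ff$ canonical in Theorem \ref{thm: contraction} if $2\leq r\leq n-2$, in Theorem \ref{thm: flip} if $2\leq r\leq n-3$, and in Theorem \ref{thm: analytic} if $3\leq r\leq n-2$.
\end{thm}

All the examples come from one phenomenon. We fiber a smooth threefold over a curve of genus two and contract a section. The residue theorem prevents a certain linear function on the normal bundle of the section from extending to a neighborhood. As a result, the rational curves spanning a $(K_{\Ff}+B)$-negative extremal ray acquire a cusp. A divisor which supports the ray then restricts to a non-torsion line bundle of degree zero on a cuspidal cubic. The use of non-torsion infinitesimal data along a negative curve of genus at least two goes back to Keel \cite{Kee99}. The new point is that the obstruction can be moved onto a negative extremal curve while $K_{\Ff}+B$ stays Cartier and lc.

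Our construction does not address the following cases.

\begin{ques}
Do the three theorems hold for an lc algebraically integrable foliated triple $(X,\Ff,B)$ if $\Ff$ has rank one, if $X$ is $\Qq$-factorial, or if $X$ has Du Bois singularities? Do flips always exist when $\dim X=3$?
\end{ques}

\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: prelim} fixes notation and collects elementary lemmas. Section \ref{sec: threefolds} constructs the two threefolds on which all the examples are based. Section \ref{sec: main} contains the proofs of Theorems \ref{thm: contraction}, \ref{thm: flip}, and \ref{thm: analytic}, and Section \ref{sec: canonical} contains the proof of Theorem \ref{thm: canonical}.

\section{Preliminaries}\label{sec: prelim}

Our terminology is that of \cite{KM98}. A \emph{contraction of an extremal ray} $R\subset\NE(X)$ is a proper morphism $c\colon X\to X'$ with $c_*\Oo_X=\Oo_{X'}$ which contracts exactly the curves with class in $R$.

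\begin{nota}\label{nota: bundle}
Let $M$ be a Cartier divisor on a normal variety $Y$. We write $\rho\colon\Pp_Y(M)\to Y$ for the $\Pp^1$-bundle which compactifies $\Spec_Y\bigoplus_{j\geq 0}\Oo_Y(jM)$. We write $Y_0$ for its zero section and $Y_\infty$ for its section at infinity. Thus $\Oo(Y_\infty)$ is the tautological bundle of $\Oo_Y\oplus\Oo_Y(M)$. The rational section $1$ of $\Oo_Y(M)$ defines a rational function $y$ on $\Pp_Y(M)$, linear on the fibers, with
$$\divi(y)=Y_0+\rho^*M-Y_\infty.$$
\end{nota}

\subsection{Foliations}

\begin{defn}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket, and $K_{\Ff}$ is a divisor with $\Oo_X(-K_{\Ff})\cong\det\Ff$. The foliation is \emph{algebraically integrable} if it is induced by a dominant rational map $\varphi\colon X\dashrightarrow Z$, that is, if $\Ff=\ker d\varphi$ generically. For a prime divisor $G$ over $X$, we set $\epsilon(G)=0$ if $G$ is invariant under the induced foliation, and $\epsilon(G)=1$ otherwise.

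A \emph{foliated triple} $(X,\Ff,B)$ consists in addition of a $\Qq$-divisor $B\geq 0$ such that $K_{\Ff}+B$ is $\Qq$-Cartier. Discrepancies $a(G,\Ff,B)$ are defined as for pairs, with $K_{\Ff}$ in place of $K_X$. The triple is \emph{lc} if $a(G,\Ff,B)\geq-\epsilon(G)$ for all $G$. The foliation is \emph{canonical} if $K_{\Ff}$ is $\Qq$-Cartier and $a(G,\Ff,0)\geq 0$ for all $G$.
\end{defn}

If $\Ff$ is induced by $\varphi\colon X\dashrightarrow Z$, then $G$ is invariant if and only if $\ord_G$ is non-trivial on $\Cc(Z)$. Indeed, the zeros and poles of a first integral are invariant, whereas a divisor dominating $Z$ is generically transverse to the fibers.

\begin{defn}
Let $\Ff$ be a foliation on a smooth variety $Y$. A \emph{log presentation} of $\Ff$ consists of a reduced snc divisor $\Lambda$ and a subbundle $\Vv\subset T_Y(-\log\Lambda)$ which agrees with $\Ff$ generically. Its \emph{boundary} is the sum of the non-invariant components of $\Lambda$.
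\end{defn}

Blowing up a stratum of $\Lambda$ pulls back the log tangent bundle, so it transforms a log presentation into a log presentation. We call a dominant rational map \emph{almost holomorphic} if it restricts to a proper morphism between dense open subsets. The first part of the next lemma is a variant of \cite[Lemma 3.1]{ACSS21}.

\begin{lem}\label{lem: lc}
Let $(\Lambda,\Vv)$ be a log presentation of $\Ff$ with boundary $B$.
\begin{enumerate}
\item We have $\Oo_Y(K_{\Ff}+B)\cong\det\Vv^\vee$, and $(Y,\Ff,B)$ is lc.
\item If $\Ff$ is induced by an almost holomorphic map, then $\Ff$ is canonical.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $G$ be a prime divisor on a smooth birational model of $Y$, and work at its generic point. The sheaf $\Ff\cap T(-\log G)$ equals $\Ff$ if $G$ is invariant, and is the kernel of a surjection $\Ff\to\Oo_G(G)$ otherwise. Its dual determinant is therefore $\Oo(K_{\Ff}+\epsilon(G)G)$. This gives the isomorphism. It also shows that an $r$-form with a log pole along $G$, where $r$ is the rank of $\Ff$, restricts to a section of $K_{\Ff}+\epsilon(G)G$. As $\Vv$ is a subbundle, a local generator of $\det\Vv^\vee$ is the restriction of a section of $\Omega^r_Y(\log\Lambda)$. The pullback of this form has at most a log pole along $G$. Hence $a(G,\Ff,B)\geq-\epsilon(G)$.

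(2) If $G$ is invariant, then $a(G,\Ff,0)\geq a(G,\Ff,B)\geq 0$. Otherwise $G$ dominates the base, so its center meets the generic fiber of the map. The map is smooth along that fiber, so $a(G,\Ff,0)=a(G,Y,0)\geq 0$.
\end{proof}

\begin{lem}\label{lem: lift}
Let $\Ff$ be induced by $\varphi\colon Y\dashrightarrow Z$, and let $(\Lambda,\Vv)$ be a log presentation of $\Ff$ with boundary $B$. Let $M$ be a divisor on $Y$, and consider $\rho\colon P=\Pp_Y(M)\to Y$.
\begin{enumerate}
\item The foliation $\rho^{-1}\Ff$ induced by $\varphi\circ\rho$ has a log presentation with boundary $\rho^*B+Y_0+Y_\infty$.
\item Suppose that $\Supp M\subset\Lambda$. The foliation $\Ff_M$ induced by $(\varphi\circ\rho,y)$ has the same rank as $\Ff$. It has a log presentation with boundary $\rho^*B'$, where $B'$ is the sum of the components of $B$ which do not occur in $M$.
\end{enumerate}
In both cases, the sum of the canonical divisor of the foliation and the boundary is linearly equivalent to $\rho^*(K_{\Ff}+B)$.
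\end{lem}
\begin{proof}
Put $\Lambda_P=\rho^*\Lambda+Y_0+Y_\infty$. There is an exact sequence
$$0\to\Oo_P\to T_P(-\log\Lambda_P)\to\rho^*T_Y(-\log\Lambda)\to 0,$$
in which the first map is given by the Euler vector field. For (1), take the preimage of $\rho^*\Vv$. In (2), the global log form $dy/y$ splits the sequence, and we take the image of $\rho^*\Vv$ under the splitting. Both subbundles have determinant $\rho^*\det\Vv$. The boundaries are read off from the above criterion for invariance.
\end{proof}

We will construct our foliations on a small resolution $h\colon Y\to X$. If $(Y,\Ff,B)$ is lc and $K_{\Ff}+B$ is the pullback of a Cartier divisor on $X$, then $h$ is crepant and the induced triple on $X$ is lc. The same applies to canonical foliations. In this situation we use the same letters for divisors and foliations on $Y$ and on $X$.

\subsection{Supporting divisors}

\begin{defn}
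Let $Y$ be a normal projective variety and $E\subsetneq Y$ an irreducible closed subset of positive dimension. A Cartier divisor $L$ \emph{isolates} $E$ if $L|_E\equiv 0$ and there is an ample $\Qq$-divisor $A$ such that $L\cdot\gamma\geq A\cdot\gamma$ for every irreducible curve $\gamma\not\subset E$.
\end{defn}

For example, this holds if $E$ is a Cartier divisor, $L|_E\equiv 0$, and $L-E$ is ample. If a semi-ample divisor isolates $E$, then the associated contraction maps $E$ to a point and is an isomorphism outside $E$.

\begin{lem}\label{lem: isolate}
Suppose that $L$ isolates $E\subset Y$, and let $k$ be a sufficiently large integer.
\begin{enumerate}
\item The divisor $L$ is nef, and $L^\perp\cap\NE(Y)$ is the closed cone spanned by the curves in $E$. If $M$ is Cartier and $M|_E$ is ample (resp.\ numerically trivial), then $M+kL$ is ample (resp.\ nef).
\item Let $h\colon Y\to X$ be a birational morphism to a normal projective variety, with exceptional locus contained in $E$ and $\dim h(E)>0$. If $L=h^*L_X$ with $L_X$ Cartier, then $L_X$ isolates $h(E)$.
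\item Let $\beta\colon Y'\to Y$ be a projective birational morphism from a normal variety which is an isomorphism near $E$. Let $-G$ be a $\beta$-ample Cartier divisor with support disjoint from $E$. Then $k\beta^*L-G$ isolates $E\subset Y'$.
\item If $M|_E$ is ample, then $Y_\infty+k\rho^*L$ isolates the copy of $E$ in $Y_0\subset\Pp_Y(M)$.
\end{enumerate}
If $L$ is semi-ample, then so are the divisors in {\rm (3)} and {\rm (4)}.
\end{lem}
\begin{proof}
(1) Write a class in $L^\perp\cap\NE(Y)$ as $\lim(\gamma_i'+\gamma_i'')$, where the cycles are effective, $\gamma_i'$ is supported in $E$, and no component of $\gamma_i''$ lies in $E$. Then $A\cdot\gamma_i''\leq L\cdot\gamma_i''\to 0$, so $\gamma_i''\to 0$. If $M|_E$ is nef and $M+kA$ is ample, then $M+kL$ is non-negative on every curve. If $M|_E$ is ample, apply this to $M-\delta A$ with $0<\delta\ll 1$.

(2) If $A_X$ is ample on $X$, then $A-\delta h^*A_X$ is ample for $0<\delta\ll 1$.

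(3) The divisor $k\beta^*A-G$ is ample. If $L$ is semi-ample with contraction $Y\to\bar Y$, then $-G$ is trivial over a neighborhood of the image of $E$ and relatively ample over the complement of that point. So $-G$ is semi-ample over $\bar Y$, and $k\beta^*L-G$ is semi-ample.

(4) The divisor $L_1=Y_\infty+k\rho^*L$ is the tautological divisor of $\Oo(kL)\oplus\Oo(M+kL)$. So it is nef, and it is semi-ample if $L$ is. Moreover, $A_1=L_1+\rho^*(M+kL)$ is ample and $2L_1\sim A_1+Y_0$. This gives the required inequality for curves not contained in $Y_0$. For curves in $Y_0$, use $L_1|_{Y_0}\sim kL$.
\end{proof}

\subsection{Compactification}

\begin{defn}
Let $Z$ be a smooth projective curve. A triple $(Y,B,f)$ is \emph{prepared} if $Y$ is a smooth variety, $f\colon Y\to Z$ is a dominant morphism, $B$ is a reduced divisor whose components dominate $Z$, and $B+f^{-1}(z)_{\mathrm{red}}$ is snc for every $z\in Z$.
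\end{defn}

In this case, let $I\subset Z$ be any sufficiently large finite set and put $\Lambda=B+f^{-1}(I)_{\mathrm{red}}$. Then $T_Y(-\log\Lambda)\to f^*T_Z(-\log I)$ is surjective. Its kernel is a log presentation, with boundary $B$, of the foliation induced by $f$.

\begin{lem}\label{lem: compactify}
Let $V$ be a normal affine variety, $v\in V$ a closed point, and $Y^\circ\to V$ a projective birational morphism which is an isomorphism over $V\setminus\{v\}$. Suppose that $(Y^\circ,B^\circ,f^\circ)$ is prepared. Then there is a normal projective compactification $\bar V$ of $V$ such that $Y=Y^\circ\cup(\bar V\setminus\{v\})$ is projective, $f^\circ$ extends to $f\colon Y\to Z$, and $(Y,\overline{B^\circ},f)$ is prepared.
\end{lem}
\begin{proof}
Start with any normal projective compactification. We modify it only over $\bar V\setminus V$, using log resolutions which are isomorphisms over the snc locus \cite[Theorem 10.45]{Kol13}. First arrange that $Y$ is smooth, $f$ is a morphism, and $\overline{B^\circ}$ is snc. By generic smoothness, the snc condition then fails for only finitely many fibers. Resolve the union of $\overline{B^\circ}$ with these fibers.

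Finally, take a divisor on $Y^\circ$ which is ample over $V$. Its closure is Cartier, since $Y$ is smooth outside $Y^\circ$, and it is ample over $\bar V$. Hence $Y$ is projective.
\end{proof}

\section{Threefolds with a cuspidal extremal curve}\label{sec: threefolds}

From now on, $Z$ is a smooth projective curve of genus two, $p\in Z$ is a Weierstrass point, and $q\neq p$ is another point. Put $\theta=\Oo_Z(p)$, so that $\theta^2\cong\omega_Z$. On any variety fibered over $Z$, we denote the pullback of a point $z\in Z$ by $\Phi_z$.

\subsection{A section which does not extend}

Let $\Sigma_0=\Spec_Z\bigoplus_{j\geq 0}\theta^j$. Its zero section $\sigma\cong Z$ has conormal bundle $\theta$. The Euler vector field, and the linear function given by $1\in H^0(Z,\theta)$, show that
\begin{equation}\label{eq: linear}
K_{\Sigma_0/Z}+\sigma\sim 0\qquad\text{and}\qquad\sigma+\Phi_p\sim 0.
\end{equation}
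As $\theta$ is ample, there is a projective birational morphism $\Sigma_0\to V_0$ to a normal affine cone. It maps $\sigma$ to the vertex $v_0$ and is an isomorphism elsewhere.

Choose an irreducible closed curve $\Theta_0\subset\Sigma_0$ through $q\in\sigma$ which, at that point, is smooth and transverse to both $\sigma$ and $\Phi_q$. It may meet $\sigma$ at other points, and we remove these by an \'etale base change. The morphism $\Theta_0\to V_0$ is finite, and a finite algebra over a henselian local ring is a product of local rings. Hence there is a connected affine \'etale neighborhood $(V,v)\to(V_0,v_0)$ such that $\Theta_0\times_{V_0}V$ has an open and closed subscheme $\Theta$ whose only point over $v$ is $q$. We may assume that $v$ is the only point over $v_0$.

Put $\Sigma^\circ=\Sigma_0\times_{V_0}V$. It contains one copy of $\sigma$, with the same formal neighborhood as in $\Sigma_0$, and \eqref{eq: linear} holds on it. Lemma \ref{lem: compactify} gives a prepared projective surface $(\Sigma,\sigma,\Sigma\to Z)$ containing $\Sigma^\circ$, and a birational morphism $\Sigma\to\bar V$ with exceptional locus $\sigma$. We keep the name $\Theta$ for the closure of $\Theta$. Let $H$ be the pullback of a very ample divisor on $\bar V$ which avoids $v$. Since $\Phi_p+\Theta-\Phi_q$ restricts to the divisor $p$ on $\sigma$, the divisor
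$$A_\Sigma=\Phi_p+\Theta-\Phi_q+k_0H$$
is ample for a large integer $k_0$, which we fix.

\begin{lem}\label{lem: residue}
Every section of $\Oo_\Sigma(A_\Sigma)$ on a neighborhood of $\sigma$ vanishes along $\sigma$.
\end{lem}
\begin{proof}
Such a section is a rational function $\phi$ with $\divi(\phi)+\Phi_p+\Theta-\Phi_q\geq 0$ near $\sigma$. Using the linear structure of $\Sigma_0$, expand it along $\sigma$ as $\phi=\phi_0+\phi_1+\cdots$, where $\phi_j$ is a rational section of $\theta^j$. Then $\phi_0\in H^0(Z,\Oo_Z(p))$ is a constant. Suppose that $\phi_0\neq 0$.

The section $\phi_1$ is regular outside $\{p,q\}$ and has at most a simple pole at $p$. Let $z$ be a local parameter at $q$, and let $\tau$ be a linear fiber coordinate there. A local equation of $\Theta$ has the form $t=t_0+t_1\tau+\cdots$. By transversality, $t_0$ has a simple zero at $q$ and $t_1(q)\neq 0$. Write $\phi=uz/t$ with $u=u_0+u_1\tau+\cdots$ regular. Since $\phi_0=u_0z/t_0$, we have $u_0(q)\neq 0$. Therefore
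$$\frac{\phi_1}{\phi_0}=\left(\frac{u_1}{u_0}-\frac{t_1}{t_0}\right)\tau$$
has a pole of order exactly one at $q$. Under the isomorphism $\theta(p)\cong\omega_Z$, the section $\phi_1$ becomes a $1$-form on $Z$ whose only pole is a simple pole at $q$. This contradicts the residue theorem.
\end{proof}

\subsection{The two threefolds}

Let $\Pp^1\to Q$ be the normalization of the cuspidal cubic. The local ring of the cusp consists of the germs at $0\in\Pp^1$ whose derivative vanishes at $0$. Thus a morphism from $\Pp^1$ factors through $Q$ if and only if its differential vanishes at $0$.

\begin{prop}\label{prop: threefolds}
There are two sets of data, which we call type {\rm I} and type {\rm II}, each consisting of a prepared projective threefold $(Y,B=S+E,f\colon Y\to Z)$ with $S$ and $E$ prime, a birational morphism $h\colon Y\to X$ to a normal projective variety, and a big divisor $L$ on $Y$. Write $\Ff$ for the foliation induced by $f$, and put $\Delta=E+\Phi_p$. Both types have the following properties.
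\begin{enumerate}
\item The surface $E$ is a $\Pp^1$-bundle over $Z$. The cone $\NE(E)$ is spanned by a general ruling $C$ and the section $\xi=S\cap E$, and
$$S\cdot C=1,\qquad E\cdot C=S\cdot\xi=E\cdot\xi=-1.$$
\item The exceptional locus of $h$ is $\xi$.
\item The divisors $K_{\Ff}+B$, $\Delta$, and $L$ are pullbacks of Cartier divisors on $X$. The divisor $L$ isolates $E$, and $(K_{\Ff}+B)\cdot C=\Delta\cdot C=-1$.
\item The morphism $C\to X$ factors through $Q$, and $(K_{\Ff}+B-\Delta)|_Q$ is not torsion.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(5)] In type {\rm I}, $L|_Q$ is not torsion. There is a curve $\ell\subset X$ with $L\cdot\ell>0$ such that every semi-ample Cartier divisor on $X$ of degree zero on $C$ has degree zero on $\ell$.
\item[(6)] In type {\rm II}, $L$ is semi-ample.
\end{enumerate}
\end{prop}

\begin{proof}
We construct type I in Steps 1--5, and obtain type II from it in Step 6.

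\medskip
\noindent\textit{Step 1: the varieties}. Let $\rho\colon P=\Pp_\Sigma(A_\Sigma)\to\Sigma$. Denote its zero section by $S$ and its section at infinity by $T$. Put $E_P=\rho^{-1}(\sigma)$ and $\xi=S\cap E_P$. The divisor $T\sim S+\rho^*A_\Sigma$ is semi-ample, and it has degree zero exactly on the curves in $S$. Hence $T+\rho^*H$ defines a birational contraction $P\to\bar P$ to a normal projective variety, with exceptional locus $\xi$.

Let $\alpha$ be the restriction to $E_P$ of the function $y$ of Notation \ref{nota: bundle}, and let $C_p$ be the ruling of $E_P$ over $p$. Then $\divi(\alpha)=\xi+C_p-T|_{E_P}$. Define $\Gamma$ by
$$\divi(\alpha-1)=\Gamma-T|_{E_P}.$$
The effective divisor $\Gamma$ has degree one on the rulings, contains no ruling, and misses $\xi$. So it is a section of $E_P\to Z$ disjoint from $S$.

Let $Y$ and $X$ be the blow-ups of $P$ and $\bar P$ along $\Gamma$, and let $h\colon Y\to X$ and $f\colon Y\to Z$ be the induced morphisms. Then (2) holds, and we put $x=h(\xi)$. Let $D\subset Y$ be the exceptional divisor, $\ell$ a fiber of $D\to\Gamma$, and $E\cong E_P$ the strict transform of $E_P$. We also write $S$, $T$, and $H$ for the pullbacks of these divisors to $Y$. Over $\Sigma^\circ$, the varieties $Y$, $S$, $E$, and $\xi$ are smooth over $Z$. Over $\Sigma\setminus\sigma$, the variety $Y$ is a $\Pp^1$-bundle with section $S$. Hence $(Y,S+E,f)$ is prepared.

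On $E$ we have $\xi^2=-1$, $\Gamma\equiv\xi+C$, and
\begin{equation}\label{eq: restrictions}
S|_E=\xi,\qquad T|_E\sim D|_E=\Gamma,\qquad E|_E\equiv-C-\Gamma.
\end{equation}
This proves (1), and shows that $-E|_E$ is ample.

\medskip
\noindent\textit{Step 2: the canonical divisor}. We have $K_{P/\Sigma}\sim-S-T$, and $K_Y+S+E$ is the pullback of $K_P+S+E_P$. Over $\Sigma^\circ$ we have $K_{\Ff}=K_{Y/Z}$, so \eqref{eq: linear} gives
\begin{equation}\label{eq: local classes}
K_{\Ff}+B\sim-T\qquad\text{and}\qquad\Delta\sim-D\qquad\text{over }\Sigma^\circ.
\end{equation}
As $T$ and $D$ miss $\xi$, both $K_{\Ff}+B$ and $\Delta$ are pullbacks of Cartier divisors on $X$. Both have degree $-1$ on $C$.

\medskip
\noindent\textit{Step 3: the supporting divisor}. We claim that $2(T-D)-E$ is ample over $\bar V$. It has degree two on the fibers over $\bar V\setminus\{v\}$, and the fiber over $v$ is $E\cup D$. On $E$ it restricts to the ample divisor $-E|_E$. On the ruled surface $D$, the section $D\cap E$ has self-intersection $E|_E\cdot\Gamma=-2$. So this section and $\ell$ span $\NE(D)$, and our divisor has degrees $2$ and $1$ on them respectively. This proves the claim. Put
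$$L=2(T-D)+k_1H,$$
with $k_1$ so large that $L-E$ is ample. Then $L$ is big, $L|_E\sim 0$, and $L\cdot\ell=2$. Thus $L$ isolates $E$. Its support misses $\xi$, and (3) follows.

\medskip
\noindent\textit{Step 4: the cusp}. A germ $\psi\in\Oo_{X,x}$ pulls back to a regular function on a neighborhood of $\xi$ in $P$. Its linear term along the zero section $S$ is a section of $\Oo_\Sigma(A_\Sigma)$ on a neighborhood of $\sigma$. By Lemma \ref{lem: residue}, this term vanishes on $\sigma$. Therefore the derivative of $\psi|_C$ vanishes at $C\cap S$, and $C\to X$ factors through $Q$.

The function $\alpha$ is a coordinate on $C$, in which $S$, $D$, and $T$ meet $C$ at $0$, $1$, and $\infty$. For an integer $m\neq 0$, a trivialization of $m(D-T)|_Q$ would be a function on $Q$ with divisor $m[1]-m[\infty]$, hence a multiple of $(\alpha-1)^m$. But the derivative of this function does not vanish at $0$. So
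\begin{equation}\label{eq: non-torsion}
(T-D)|_Q\text{ is not torsion}.
\end{equation}
Together with \eqref{eq: local classes}, this gives (4) and the first assertion of (5).

\medskip
\noindent\textit{Step 5: semi-ample divisors}. Let $M$ be a semi-ample Cartier divisor on $X$ with $M\cdot C=0$. On $Y$ we can write $h^*M\sim iT+jD+M'$, where $i,j$ are integers and $M'$ is the pullback of a divisor $M_\Sigma$ on $\Sigma$. The divisors $h^*M$, $T$, and $D$ are linearly trivial near $\xi$. Restricting to $S\cong\Sigma$, we find that $M_\Sigma$ is linearly trivial near $\sigma$. We may thus assume that its support misses $\sigma$. Then $M\sim iT+jD$ on a neighborhood of $h(E\cup D)$.

Now $M\cdot C=0$ gives $j=-i$. The line bundle $M|_Q$ is semi-ample of degree zero, hence torsion, so $i=0$ by \eqref{eq: non-torsion}. Therefore $M\cdot\ell=0$. This completes type I.

\medskip
\noindent\textit{Step 6: type} II. A projective Cartier divisor with ample conormal bundle can be contracted to a point in the category of algebraic spaces \cite[\S 6]{Art70}. So there is a proper birational morphism $Y\to\mathcal{Y}$ to a normal algebraic space which maps $E$ to a point $e$ and is an isomorphism elsewhere. It contracts $\xi$, so it factors through $h$.

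Choose a connected affine \'etale neighborhood $(U,u)\to(\mathcal{Y},e)$ such that $u$ is the only point over $e$. Put $Y^\circ=Y\times_{\mathcal{Y}}U$ and $X^\circ=X\times_{\mathcal{Y}}U$. These varieties are projective over $U$, and \'etale over $Y$ and $X$ respectively. They contain exactly one copy of $E$ and of $h(E)$. After shrinking $U$, the preimage of $S$ is irreducible.

Apply Lemma \ref{lem: compactify} to $Y^\circ\to U$ and the preimage of $B$. We get a compactification $\bar U$ and a prepared projective threefold $Y^\circ\cup(\bar U\setminus\{u\})$. It maps to $X^\circ\cup(\bar U\setminus\{u\})$, which is projective by the last paragraph of the proof of that lemma. These are the varieties $Y$ and $X$ of type II. Let $L$ be the pullback of a sufficiently ample divisor on $\bar U$. Then $L$ is semi-ample and big, $L|_E\sim 0$, and $L-E$ is ample, so $L$ isolates $E$. The remaining assertions of (1)--(4) are inherited from type I by \'etale pullback.
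\end{proof}

For both types, $(X,\Ff,B)$ is lc by Lemma \ref{lem: lc}. Every curve in $h(E)$ is numerically proportional to $C$. So Lemma \ref{lem: isolate}(1)(2) shows that
\begin{equation}\label{eq: ray}
R:=L^\perp\cap\NE(X)
\end{equation}
is a $(K_{\Ff}+B)$-negative extremal ray, spanned by the image of $C$.

\section{Proof of the main theorems}\label{sec: main}

We begin with two lemmas which turn a non-torsion line bundle on $Q$ into an obstruction on a $\Pp^1$-bundle.

\begin{lem}\label{lem: no flip}
Let $X$ be a normal projective variety, and let $L$ be a semi-ample Cartier divisor which isolates $E\subset X$. Assume that the curves in $E$ span a single ray $R$. Let $K$ and $\Delta$ be Cartier divisors with $K\cdot R<0$ and $(K-\Delta)\cdot R=0$. Assume that $K-\Delta$ pulls back to a non-torsion line bundle under some morphism $Q\to E$.

Then the copy of $E$ in the zero section of $P=\Pp_X(-\Delta)$ is the exceptional locus of a small contraction $c\colon P\to P'$ of a $\rho^*K$-negative extremal ray. The variety $P'$ is projective, and the $\rho^*K$-flip of $c$ does not exist.
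\end{lem}
\begin{proof}
The divisor $-\Delta|_E$ is ample, as it is numerically a positive multiple of the restriction of an ample divisor. By Lemma \ref{lem: isolate}(1)(4), the semi-ample divisor $X_\infty+k\rho^*L$ defines a contraction $c$ of a $\rho^*K$-negative extremal ray, with exceptional locus $E\subset X_0$. This locus has codimension at least two.

Let $\pi\colon X\to X'$ be the birational contraction defined by $L$. Then $\pi\circ\rho$ factors through $c$, and $X_\infty$ is the pullback of a Cartier divisor on $P'$ which is ample over $X'$. Choose an affine neighborhood $U$ of $\pi(E)$ such that a multiple of $L$ is trivial on $X_U=\pi^{-1}(U)$. The open subset $\rho^{-1}(X_U)\setminus X_\infty$ of $P$ is then the preimage of an affine open subset of $P'$.

Suppose that the flip exists. Then $\bigoplus_{m\geq 0}c_*\Oo_P(m\rho^*K)$ is finitely generated \cite[Lemma 6.2]{KM98}. Taking sections over this affine open subset, we see that
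$$\bigoplus_{m,j\geq 0}H^0(X_U,mK-j\Delta)$$
is a finitely generated $\Cc$-algebra. Put $N=K-\Delta$. The diagonal part $\bigoplus_mH^0(X_U,mN)$ is the ring of invariants of a $\mathbb{G}_m$-action, so it is finitely generated too. Let $\mathfrak{b}_m$ be the base ideal of $mN$ on $X_U$. We conclude that there is an $m>0$ such that $\mathfrak{b}_{im}=\mathfrak{b}_m^i$ for all $i>0$.

We now follow the proof of Wilson's theorem \cite[Theorems 2.3.9 and 2.3.15]{Laz04}. By Fujita vanishing and Castelnuovo--Mumford regularity, there is an ample Cartier divisor $A$ on $X$ whose sum with any nef Cartier divisor is globally generated. By Lemma \ref{lem: isolate}(1), $N+kL$ is nef for $k\gg 0$. Hence $A+iN$ is globally generated on $X_U$ for all $i\geq 0$. Since $\pi$ is birational and $U$ is affine, there is an effective divisor $G\sim-A$ on $X_U$. Thus
$$\Oo_{X_U}(-G)\subset\mathfrak{b}_{im}=\mathfrak{b}_m^i\qquad\text{for all }i>0.$$
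Krull's intersection theorem gives $\mathfrak{b}_m=\Oo_{X_U}$. So $mN|_Q$ is globally generated of degree zero, hence trivial. This is a contradiction.
\end{proof}

\begin{lem}\label{lem: no analytic}
Let $X$ be a normal projective variety and $L$ a nef Cartier divisor such that $R=L^\perp\cap\NE(X)$ is a ray. Let $C=\Pp^1\to Q\to X$ be a non-constant morphism with class in $R$, such that $L|_Q$ is non-trivial. Then the copy of $C$ in the zero section of $P=\Pp_X(L)$ spans an extremal ray $R'$, supported by the nef divisor $X_\infty+\rho^*L$. Every holomorphic map from $P$ to a complex space which contracts all curves in $R'$ also contracts a fiber of $\rho$, whose class is not in $R'$.
\end{lem}
\begin{proof}
Both $X_\infty$ and $\rho^*L$ are nef. If $\gamma\in\NE(P)$ has degree zero on their sum, then $X_\infty\cdot\gamma=0$ and $\rho_*\gamma\in R$. These conditions define a single ray $R'$, which contains no fiber of $\rho$.

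A trivialization of $L|_C$ identifies $C\times_XP$ with $C\times\Pp^1$. Let $t$ be the resulting fiber coordinate. The image of every curve $C\times\{t\}$ has class in $R'$. So a holomorphic map $c$ as in the statement, pulled back to $C\times\Pp^1$, depends only on $t$.

Let $\alpha$ be a coordinate on $C$ centered at the point over the cusp, and let $x\in X$ be the image of that point. Let $t'$ be the fiber coordinate given by a trivialization of $L$ near $x$. Then $t=u(\alpha)t'$ for a unit $u$. We have $u'(0)\neq 0$, since otherwise the trivialization of $L|_C$ would descend to $Q$.

Let $\psi$ be a germ of a holomorphic function on the target at $c(x,t'_0)$, where $t'_0\in\Cc^*$. The pullback of $\psi\circ c$ to $C\times\Pp^1$ has the form $\chi(u(\alpha)t')$. As the differential of $C\to X$ vanishes at $\alpha=0$, so does the derivative of this function with respect to $\alpha$. That is,
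$$u'(0)\,t'\,\chi'(u(0)t')=0\qquad\text{for all $t'$ near $t_0'$}.$$
Hence $\chi$ is constant. Since $\psi$ is arbitrary, $c$ contracts $\rho^{-1}(x)$.
\end{proof}

Each of our examples will carry an extremal ray supported by a nef Cartier divisor, and will have a small resolution on which the foliation has a log presentation. We raise the dimension and the rank by \emph{taking products}. By this we mean replacing $X$ with $X\times\Pp^a\times\Pp^b$, the boundary with its pullback, and the map $\varphi$ inducing $\Ff$ with the product of $\varphi$ and the projection to $\Pp^b$. The dimension increases by $a+b$ and the rank by $a$, and Lemma \ref{lem: lc} still applies.

The copy of the ray in $X\times\{\mathrm{pt}\}$ is again negative and extremal. It is supported by the sum of the old supporting divisor and the two hyperplane classes. Non-contractibility, and the failure of the supporting divisor to be semi-ample, persist by restriction to $X\times\{\mathrm{pt}\}$. A small contraction $c$ is replaced by $c\times\mathrm{id}$. Its relative canonical algebra is locally a polynomial extension of that of $c$, so the non-existence of the flip persists as well.

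\begin{proof}[Proof of Theorem \ref{thm: contraction}]
By taking products, it suffices to treat $(n,r)=(3,2)$. Let $(X,\Ff,B)$ be of type I, and let $R$ be the ray \eqref{eq: ray}. Suppose that $R$ has a contraction to a projective variety. The pullback of an ample Cartier divisor is then semi-ample, has degree zero on $C$, and has positive degree on $\ell$. This contradicts Proposition \ref{prop: threefolds}(5), and proves (1).

By Lemma \ref{lem: isolate}(1), $A=kL-(K_{\Ff}+B)$ is ample for $k\gg 0$. The divisor $K_{\Ff}+B+A=kL$ is nef and big. It is not semi-ample, because $L|_Q$ has degree zero and is not torsion. A nef and big divisor with finitely generated section ring is semi-ample \cite[Theorem 2.3.15]{Laz04}, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: flip}]
Take the data of type II, and choose a log presentation of $\Ff$ on $Y$ with $\Supp\Phi_p\subset\Lambda$. By Lemmas \ref{lem: lc} and \ref{lem: lift}, the fourfold $\Pp_Y(-\Delta)$ carries two lc algebraically integrable foliated pairs,
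$$(\Ff_{-\Delta},\ \rho^*S)\qquad\text{and}\qquad(\rho^{-1}\Ff,\ \rho^*B+Y_0+Y_\infty),$$
of ranks two and three. Both have log canonical divisor $\rho^*(K_{\Ff}+B)$. So both descend to lc triples along the small morphism $\Pp_Y(-\Delta)\to\Pp_X(-\Delta)$.

By Proposition \ref{prop: threefolds}(3)(4)(6), Lemma \ref{lem: no flip} applies to $h(E)\subset X$, $K=K_{\Ff}+B$, and $\Delta$. This settles $(n,r)=(4,2)$ and $(4,3)$. The other cases follow by taking products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: analytic}]
Take the data of type I. Lemmas \ref{lem: lc} and \ref{lem: lift}(1), applied on the small resolution $\Pp_Y(L)$, show that $(\Pp_X(L),\rho^{-1}\Ff,\rho^*B)$ is lc, with log canonical divisor
$$\rho^*(K_{\Ff}+B)-X_0-X_\infty.$$
This divisor has degree $-1$ on the copy of $C$ in $X_0$. By Proposition \ref{prop: threefolds}(5), Lemma \ref{lem: no analytic} applies and settles $(n,r)=(4,3)$. The other cases follow by taking products.
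\end{proof}

\section{Canonical foliations without boundary}\label{sec: canonical}

To remove the boundary, we turn its components into zeros of a first integral on a $\Pp^1$-bundle.

\begin{prop}\label{prop: fourfold}
Take the data of type {\rm I} or {\rm II}. There are a normal projective fourfold $\widetilde X$, a small projective resolution $\widetilde Y\to\widetilde X$, a rank two foliation $\widetilde\Ff$, Cartier divisors $\widetilde L$ and $\widetilde\Delta$ on $\widetilde X$, and a finite morphism $\iota\colon X\to\widetilde X$ satisfying the following.
\begin{enumerate}
\item On $\widetilde Y$, the foliation $\widetilde\Ff$ is induced by an almost holomorphic map and has a log presentation $(\widetilde\Lambda,\widetilde\Vv)$. Every component of $\widetilde\Delta$ is an invariant component of $\widetilde\Lambda$.
\item On $\widetilde X$, the divisor $K_{\widetilde\Ff}$ is Cartier and $\widetilde\Ff$ is canonical.
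\item We have $\iota^*K_{\widetilde\Ff}\sim K_{\Ff}+B$, $\iota^*\widetilde\Delta\sim\Delta$, and $\iota^*\widetilde L\sim mL$ for some $m>0$.
\item The divisor $\widetilde L$ is big and isolates $\iota(h(E))$. In type {\rm II} it is semi-ample.
\end{enumerate}
\end{prop}
\begin{proof}
Put $M=2S+E+4\Phi_p$. By Proposition \ref{prop: threefolds}(1), $M\cdot C=M\cdot\xi=1$. So $M|_E$ is ample, and $M$ is $h$-ample. Let $W=\Pp_Y(M)$, and identify $Y$ with the zero section $Y_0$. The divisor $Y_\infty$ is semi-ample over $X$. Among the curves contracted by $W\to X$, it has degree zero only on $\xi\subset Y_0$. Hence there is a birational contraction $W\to\overline W$ over $X$ to a normal projective variety, with exceptional locus $\xi$.

Both components of $B$ occur in $M$. By Lemma \ref{lem: lift}(2), the rank two foliation $\Ff_M$ induced by $(f\circ\rho,y)\colon W\dashrightarrow Z\times\Pp^1$ has a log presentation with empty boundary, and
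$$K_{\Ff_M}\sim\rho^*(K_{\Ff}+B).$$

Let $\beta\colon\widetilde Y\to W$ be the composition of three blow-ups, with centers $S$, $S$, and $E$, each regarded as a divisor in the current strict transform of $Y_\infty\cong Y$. Every center is a stratum, so $\widetilde\Ff=\beta^{-1}\Ff_M$ has a log presentation. Near $Y_\infty$ and away from $\Phi_p$, we have $y=s^2w/z$, where $s$, $w$, and $z$ are local equations of $\rho^*S$, $\rho^*E$, and $Y_\infty$. Along the strict transform of $Y_\infty$, each blow-up cancels one factor of the numerator. Thus, on $\widetilde Y$, the zeros and poles of $y$ are disjoint over $Z\setminus\{p\}$. So $\widetilde Y\dashrightarrow Z\times\Pp^1$ is almost holomorphic, and $\widetilde\Ff$ is canonical on $\widetilde Y$ by Lemma \ref{lem: lc}(2).

The centers miss $Y_0$. Performing the same blow-ups on $\overline W$ gives $\widetilde X$, and the exceptional locus of $\widetilde Y\to\widetilde X$ is $\xi$. The morphism $Y_0\to\widetilde X$ contracts only $\xi$, so it induces a finite morphism $\iota\colon X\to\widetilde X$.

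Let $\widetilde\Delta$ be the sum of the strict transform of $\rho^*E$ and the fiber $\Phi_p$ of $\widetilde Y\to Z$. Its components are invariant, so (1) holds. By Lemma \ref{lem: isolate}(4)(3), some divisor
$$\widetilde L=k'\beta^*(Y_\infty+k\rho^*L)-G,$$
with $G$ exceptional for $\beta$, isolates $E\subset Y_0$, and it is semi-ample in type II. It is big for $k'\gg 0$, because $Y_\infty+k\rho^*L$ is big by the proof of Lemma \ref{lem: isolate}(4). On a neighborhood of $Y_0$, the divisors $K_{\widetilde\Ff}$, $\widetilde\Delta$, and $\widetilde L$ are linearly equivalent to the pullbacks from $X$ of $K_{\Ff}+B$, $\Delta$, and $kk'L$. So they descend to Cartier divisors on $\widetilde X$, and (2)--(4) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: canonical}]
By taking products, it suffices to treat the smallest pair $(n,r)$ in each of the three cases. By Proposition \ref{prop: fourfold}(3)(4), $\widetilde R=\widetilde L^\perp\cap\NE(\widetilde X)$ is a $K_{\widetilde\Ff}$-negative extremal ray, spanned by the image of $C$.

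First take the data of type I. A semi-ample Cartier divisor on $\widetilde X$ of degree zero on $\widetilde R$ pulls back to a semi-ample divisor on $X$ of degree zero on $C$. By Proposition \ref{prop: threefolds}(5), it has degree zero on $\iota(\ell)$, whose class is not in $\widetilde R$. So $\widetilde R$ has no contraction to a projective variety, and $\widetilde L$ is not semi-ample. Since $k\widetilde L-K_{\widetilde\Ff}$ is ample for $k\gg 0$, we obtain the conclusions of Theorem \ref{thm: contraction} for $(n,r)=(4,2)$.

With the same data, consider $\rho^{-1}\widetilde\Ff$ on $\Pp_{\widetilde X}(\widetilde L)$. On the small resolution $\Pp_{\widetilde Y}(\widetilde L)$, it has a log presentation and is induced by an almost holomorphic map. Its canonical divisor $\rho^*K_{\widetilde\Ff}-\widetilde X_0-\widetilde X_\infty$ is Cartier, so it is canonical. This divisor has degree $-1$ on the copy of $C$ in the zero section. As $\widetilde L|_Q$ is non-trivial, Lemma \ref{lem: no analytic} gives the conclusion of Theorem \ref{thm: analytic} for $(n,r)=(5,3)$.

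Finally, take the data of type II, and consider the rank two foliation $\widetilde\Ff_{-\widetilde\Delta}$ on $\Pp_{\widetilde Y}(-\widetilde\Delta)$. No component of $\widetilde\Delta$ dominates $Z\times\Pp^1$, so this foliation is again induced by an almost holomorphic map. It is therefore canonical, by Lemmas \ref{lem: lc}(2) and \ref{lem: lift}(2). No component of the boundary of $(\widetilde\Lambda,\widetilde\Vv)$ occurs in $\widetilde\Delta$, so Lemma \ref{lem: lift}(2) also shows that its canonical divisor is $\rho^*K_{\widetilde\Ff}$. Hence it descends to a canonical foliation on $\Pp_{\widetilde X}(-\widetilde\Delta)$. By Propositions \ref{prop: threefolds} and \ref{prop: fourfold}, Lemma \ref{lem: no flip} applies to $\iota(h(E))\subset\widetilde X$, $K_{\widetilde\Ff}$, and $\widetilde\Delta$. This gives the conclusion of Theorem \ref{thm: flip} for $(n,r)=(5,2)$.
\end{proof}

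\begin{thebibliography}{CHLX23}

\bibitem[Amb03]{Amb03} F. Ambro, \textit{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[ACSS21]{ACSS21} F. Ambro, P. Cascini, V. V. Shokurov, and C. Spicer, \textit{Positivity of the moduli part}, arXiv:2111.00423.

\bibitem[Art70]{Art70} M. Artin, \textit{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970), 88--135.

\bibitem[Bir12]{Bir12} C. Birkar, \textit{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem[CS21]{CS21} P. Cascini and C. Spicer, \textit{MMP for co-rank one foliations on threefolds}, Invent. Math. \textbf{225} (2021), 603--690.

\bibitem[CS23]{CS23} P. Cascini and C. Spicer, \textit{MMP for algebraically integrable foliations}, arXiv:2303.07528.

\bibitem[CM24]{CM24} P. Chaudhuri and R. Mascharak, \textit{Log canonical minimal model program for corank one foliations on threefolds}, preprint (2024).

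\bibitem[CHLX23]{CHLX23} G. Chen, J. Han, J. Liu, and L. Xie, \textit{Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[Fuj11]{Fuj11} O. Fujino, \textit{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[HX13]{HX13} C. D. Hacon and C. Xu, \textit{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Kee99]{Kee99} S. Keel, \textit{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

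\bibitem[Laz04]{Laz04} R. Lazarsfeld, \textit{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Liu26]{Liu26} Liu, \textit{Minimal models for foliations of arbitrary rank}, preprint (December 2026), as cited in \cite{Tra26}.

\bibitem[LMX25]{LMX25} J. Liu, F. Meng, and L. Xie, \textit{Minimal model program for algebraically integrable foliations on klt varieties}, Compos. Math. \textbf{161} (2025), 3213--3276.

\bibitem[McQ08]{McQ08} M. McQuillan, \textit{Canonical models of foliations}, Pure Appl. Math. Q. \textbf{4} (2008), 877--1012.

\bibitem[Tra26]{Tra26} P. Q. B. Tran, \textit{Termination of flips for uniruled generalized log canonical pairs with positive dimensional maximal rationally connected fibration}, arXiv:2612.30994.

\end{thebibliography}

\end{document}
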